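\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\cy}{c_{\mathrm{yes}}}
\newcommand{\cn}{c_{\mathrm{no}}}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\agr}{agr}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\poly}{poly}
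\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Enc}{Enc}
\DeclareMathOperator{\Sim}{Sim}

\title{Optimal NP-Hardness for Constraint Satisfaction Problems with Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study constraint satisfaction problems in the advice models of Ghoshal, Makarychev, and Makarychev, where the algorithm sees a random $\eps$ fraction of an optimal solution or a noisy copy of it. Their impossibility results assume a PCP conjecture and the Exponential Time Hypothesis, which was recently refuted. Assuming only $\NP\neq\RP$, we prove the following.
\begin{itemize}
\item Satisfiable Label Cover is hard to approximate within $\eps^{\Omega(1)}$ given advice with parameter $\eps$. This follows from a new PCP theorem: a two-query PCP with arbitrarily small error in which a random constant fraction of the proof can be sampled without the witness.
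\item H\aa stad's optimal bounds, $1/2+\delta$ for Max $k$-Lin and $7/8+\delta$ for Max 3-SAT, hold in the presence of advice for a constant $\eps=\eps(\delta)>0$. So does the bound $16/17+\delta$ for Max Cut.
\item Max Cut has no approximation scheme with advice for any $\eps<1$. When an $\eps$ fraction of an optimal cut is revealed, the best approximation ratio is $1-\Theta((1-\eps)^2)$.
\end{itemize}
\end{abstract}

\section{Introduction}

A learned model can often guess parts of a good solution, though unreliably. How far can such guesses move the approximation threshold of an NP-hard problem? Ghoshal, Makarychev, and Makarychev~\cite{GMM} and, independently, Cohen-Addad, d'Orsi, Gupta, Lee, and Panigrahi~\cite{CdGLP} proposed two models in which to ask this for constraint satisfaction problems (CSPs). Fix an instance and an optimal solution $x^*$, called the ground truth.

\begin{itemize}
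\item \textbf{Label Advice.} For each Boolean variable $x_i$, the algorithm sees an independent bit that equals $x_i^*$ with probability $(1+\eps)/2$.
\item \textbf{Variable Subset Advice.} Each variable is revealed, together with its value in $x^*$, independently with probability $\eps$.
\end{itemize}

The ground truth is an arbitrary optimal solution, so a guarantee must hold for every choice of it. Throughout, $\eps$ is a rational constant.

Both papers show that such advice helps. It gives near-optimal cuts in graphs of large average degree, and it beats the Goemans--Williamson ratio~\cite{GW} on all graphs. Its limits are much less clear, because advice defeats the usual hardness reductions. A PCP is a highly redundant encoding of a witness. A random $\eps$ fraction of a low-degree polynomial, or of a strategy in a repeated game, gives the witness away.

The hardness results of~\cite{GMM} get around this by trying all possible advice strings, which takes time $2^{O(\eps\log(1/\eps)N)}$ on $N$ variables. They therefore need a truly exponential lower bound, and they assume both the Exponential Time Hypothesis (ETH) and the Linear Size PCP Conjecture. Two manuscripts from October 2026 refute ETH; see the account in~\cite{MIT}. A lower bound of the form $2^{N^{1-o(1)}}$ is too weak to pay for the enumeration.

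In this paper, we obtain these hardness results from $\NP\ne\RP$. We construct instances on which the reduction can sample the advice by itself, without knowing any solution.

\paragraph{Comparing the Models.} Filling the unrevealed positions with random bits turns subset advice into label advice with the same $\eps$~\cite{GMM}. We prove hardness for subset advice, so our lower bounds for Boolean problems hold in both models.

\paragraph{The Problems.} In Max $k$-Lin, the constraints are equations $x_{i_1}\cdots x_{i_k}=\pm1$ over $\{\pm1\}$. In Max Cut, they are $x_ix_j=-1$. In Max 3-SAT, they are clauses on three distinct variables. Constraints have nonnegative weights, and the goal is to maximize the satisfied weight. We write $\agr(a,a')$ for the fraction of positions in which two strings or functions agree.

\begin{definition}[Label Cover]
An instance $\cG$ has a set $V$ of \emph{variables} with values in $\Sigma=\{0,1\}^b$ and a set $U$ of \emph{tests}. A test $u$ has a list of variables $v(u,1),\dots,v(u,q)$, possibly with repetitions, and a Boolean circuit $\Phi_u$ on $\Sigma^q$. The \emph{vertices} are the tests and the variables, and the \emph{edges} are the pairs $(u,j)\in U\times[q]$. A labeling $\pi:V\to\Sigma$ gives each test the label $\pi(u)=(\pi(v(u,j)))_{j\le q}$. It is \emph{satisfying} if $\Phi_u$ accepts $\pi(u)$ for all $u$. We let
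\[
\Val(\cG)=\max_\pi\ \E_{u\in U}\ \max_{a:\,\Phi_u(a)=1}\agr(a,\pi(u)),
\]
where an empty maximum is $0$. The \emph{width} of $\cG$ is the largest size of a circuit $\Phi_u$, counting its inputs. The \emph{degree} is the largest number of edges at a variable.
\end{definition}

This is the usual projection game: $u$ chooses an accepted string $a$, and the edge $(u,j)$ asks that $a_j$ be the label of $v(u,j)$.

\subsection{Our results}

Call a random set $S$ \emph{$p$-sparse} if $\Pr(T\subseteq S)\le p^{|T|}$ for every fixed set $T$. An example is a set that contains each element independently with probability at most $p$. Our main theorem is unconditional.

\begin{theorem}\label{thm:main}
There are an absolute constant $C$, a deterministic reduction, and a randomized algorithm $\Sim$ with the following properties. Given a 3-CNF formula $\psi$ of size $n$ and an integer $\kappa\ge2$, the reduction outputs a Label Cover instance $\cG$ of width and degree at most $\kappa^C$. Both algorithms run in time $\poly(n,\kappa)$.
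\begin{itemize}
\item If $\psi$ is unsatisfiable, then $\Val(\cG)\le1/\kappa$.
\item If $\psi$ is satisfiable, there is a random satisfying labeling $\pi$ of $\cG$ such that, for every $\kappa^{-C}$-sparse set $S$ of vertices independent of $\pi$, the pairs $(S,\pi|_S)$ and $(S,\Sim(\psi,\kappa,S))$ are within statistical distance $2^{-n}$.
\end{itemize}
\end{theorem}

The rate $\kappa^{-C}$ does not depend on $n$. Its polynomial dependence on the soundness is best possible, since copying the advice already satisfies an $\eps^2$ fraction of the edges in expectation.

\begin{corollary}\label{cor:lc}
Assume $\NP\ne\RP$. There is $c>0$ such that, for every small enough $\eps>0$, no polynomial-time algorithm with subset advice satisfies an $\eps^c$ fraction of the edges of satisfiable Label Cover instances of width $\poly(1/\eps)$ with constant probability.
\end{corollary}

Local reductions from Label Cover inherit the simulator. This gives optimal bounds for Max $k$-Lin and Max 3-SAT.

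\begin{theorem}\label{thm:lin}
Assume $\NP\ne\RP$. For every $\delta>0$ there is $\eps_0=2^{-2^{\poly(1/\delta)}}$ such that, for every $\eps\le\eps_0$, no randomized polynomial-time algorithm with subset advice does either of the following with probability bounded away from zero.
\begin{enumerate}
\item Given a $(1-\delta)$-satisfiable instance of Max $k$-Lin, for a fixed $k\ge3$, satisfy a $1/2+\delta$ fraction of it. For $k\ge4$, this holds even on instances with $N$ variables and $\Omega(N^2)$ equations.
\item Given a $(1-\delta)$-satisfiable instance of Max 3-SAT, satisfy a $7/8+\delta$ fraction of it.
\end{enumerate}
\end{theorem}

A random assignment achieves $1/2$ and $7/8$ with no advice. So for these problems the benefit of advice vanishes as $\eps\to0$. For Max Cut we also treat advice that is almost perfect.

\begin{theorem}\label{thm:cut}
Assume $\NP\ne\RP$, and consider randomized polynomial-time algorithms for Max Cut with subset advice.
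\begin{enumerate}
\item For every $\delta>0$ there is $\eps_0>0$ such that no algorithm has expected approximation ratio $16/17+\delta$ for any $\eps\le\eps_0$.
\item There is an absolute constant $c>0$ such that, for every $\eps\in[0,1)$, no algorithm has expected ratio $1-c(1-\eps)^2$. The ratio $1-(1-\eps)^2$ is achievable.
\end{enumerate}
\end{theorem}

\paragraph{Discussion.} Our hard instances are weighted and have many optimal solutions, and the ground truth is a random one among them. Unlike the enumeration argument of~\cite{GMM}, our proof uses the requirement that the algorithm work for every ground truth. We leave two questions open. The first is the rate at which the advantage over $1/2$ for Max 3-Lin tends to zero. It lies between $\Omega(\eps^3)$, obtained by copying the advice, and $(\log\log(1/\eps))^{-\Omega(1)}$. The second is whether $16/17$ can be lowered to the Goemans--Williamson ratio. NP-hardness at that ratio without advice was recently announced~\cite{OAI}. We do not know how to simulate advice there.

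\subsection{Comparison with Earlier Works}

The first part of Theorem~\ref{thm:lin} gives the conclusions of the two hardness theorems of~\cite{GMM}, with $\NP\ne\RP$ in place of their two conjectures. We know of no earlier NP-hardness of approximation for these problems with advice. Cohen-Addad et al.~\cite{CdGLP} obtain a ratio of about $1-0.142(1-\eps)^2$ for Max Cut with subset advice. Theorem~\ref{thm:cut} shows that this is optimal up to the constant.

Theorem~\ref{thm:main} is a zero-knowledge property in the sense of Kilian, Petrank, and Tardos~\cite{KPT}. Gur, O'Connor, and Spooner~\cite{GOS} constructed constant-query zero-knowledge PCPs for $\NP$. They also showed that composition preserves zero knowledge because it is local, and we use that idea. Park and Fan~\cite{PF} obtained zero knowledge against an inverse polylogarithmic fraction of the proof. These results allow adversarial queries, while we allow only random ones. However, the fraction they protect tends to zero, and they do not give two queries with small error. Optimal hardness with advice needs a constant fraction and small error at the same time.

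Several of our tools are known. The composition step and its iteration are due to Dinur and Harsha~\cite{DH}, following Moshkovitz and Raz~\cite{MR}. We reprove it because we need its local structure. Fleming, Hopkins, and Yoshida~\cite{FHY} also exploit the locality of such compositions, for sensitivity lower bounds. Hiding values in random polynomials goes back to~\cite{Sha,BGW}. Circuits that resist random leakage were built by Ajtai~\cite{Ajt}, and through recursive encoding by Ananth, Ishai, and Sahai~\cite{AIS}. Sparse sets are the ``local stochastic'' errors of quantum fault tolerance~\cite{Got}. What is new here is a masking step that is sound in the small-error regime, and a recursion in which its gain outweighs the loss caused by composition.

\section{Hardness of Label Cover with Advice}\label{sec:lc}

We prove Theorem~\ref{thm:main} by repeating one transformation, which we call a round. A round makes the tests smaller and the soundness weaker. It also turns leakage at a polynomially small rate from the new instance into leakage at an exponentially small rate from the old one.

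\begin{lemma}\label{lem:round}
There are absolute constants $c_1,c_2,c_3,\kappa_*\ge2$ for which the following holds. Call an instance \emph{$\kappa$-bounded} if its width is at most $\kappa^{c_1}$ and its degree is at most $\kappa^{c_2}$. Given an integer $\kappa\ge\kappa_*$ and a $\kappa^{17}$-bounded instance $\cG$ with test set $U$, one can construct a $\kappa$-bounded instance $\cG''$ with $\kappa^{O(1)}|U|$ vertices such that:
\begin{enumerate}
\item If $\Val(\cG)\le\kappa^{-17}$, then $\Val(\cG'')\le\kappa^{-1}$.
\item A randomized map $\Enc$ takes satisfying labelings of $\cG$ to satisfying labelings of $\cG''$.
\item Every set $S$ of vertices of $\cG''$ determines a set $\ex(S)$ of \emph{exposed} variables of $\cG$. For every satisfying $\pi$, the restriction $\Enc(\pi)|_S$ can be sampled exactly given only $\cG$, $S$, and $\pi|_{\ex(S)}$.
\item If $S$ is $\kappa^{-c_3}$-sparse, then $\ex(S)$ is $2^{-\kappa^{17}}$-sparse.
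\end{enumerate}
The construction, the map $\ex$, and the sampler run in time $\poly(|\cG|,\kappa)$.
\end{lemma}

We first show that the lemma implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Enlarge $\kappa_*$ so that $2^{-x}\le x^{-c_3}$ for all $x\ge\kappa_*$. At the cost of a larger $C$, assume $\kappa\ge\kappa_*$. Let $R\ge1$ be the least integer with $\kappa^{17^R}\ge n$, and put $\kappa_i=\kappa^{17^{R-i}}$ for $0\le i\le R$.

The instance $\cG_0$ has one variable, which holds an entire assignment to $\psi$, and one test, which checks that the assignment satisfies $\psi$. Its width is $O(n)$, so it is $\kappa_0$-bounded if $\kappa_*$ is large enough. Obtain $\cG_i$ from $\cG_{i-1}$ by Lemma~\ref{lem:round} with parameter $\kappa_i$, and output $\cG_R$. Since $\prod_i\kappa_i\le\kappa_0^2\le\max(n,\kappa)^{34}$, this takes time $\poly(n,\kappa)$.

\textbf{Soundness.} If $\psi$ is unsatisfiable, then $\Val(\cG_0)=0$. By induction, $\Val(\cG_i)\le1/\kappa_i$.

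\textbf{Simulation.} Let $\pi_0$ be a satisfying assignment of $\psi$, and let $\pi_i=\Enc(\pi_{i-1})$ with fresh randomness in each round. Given $S$, compute $S_R=S$ and $S_{i-1}=\ex(S_i)$. If $S_0$ is empty, the samplers of the lemma produce $\pi_1|_{S_1},\dots,\pi_R|_{S_R}$ in turn, with exactly the right distribution and with no knowledge of $\pi_0$. If $S_i$ is $\kappa_i^{-c_3}$-sparse, then $S_{i-1}$ is $2^{-\kappa_{i-1}}$-sparse and hence $\kappa_{i-1}^{-c_3}$-sparse. So if $S$ is $\kappa^{-c_3}$-sparse, the only variable of $\cG_0$ lies in $S_0$ with probability at most $2^{-\kappa_0}\le2^{-n}$. Take $C=\max(c_1,c_2,c_3)$.
\end{proof}

The proof of Lemma~\ref{lem:round} has the following parts.
\begin{itemize}
\item Section~\ref{sec:comp} shows how to compose an instance with a \emph{decoder}, and Section~\ref{sec:tools} collects two algebraic tools.
\item Section~\ref{sec:mask} gives a decoder that hides every label from $t$ tests. It makes the tests polynomially larger.
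\item Section~\ref{sec:shrink} gives a decoder that makes the tests much smaller. It hides nothing.
\item Section~\ref{sec:round} composes with both and counts the exposed variables.
\end{itemize}

\subsection{Decoders and Composition}\label{sec:comp}

Let $\eta\le1/2$ be the reciprocal of an integer, and put
\[
L=16/\eta,\qquad \gamma=\gamma(\eta)=(\eta/L)^2=\eta^4/256 .
\]

\begin{definition}
A \emph{decoder} for $\cG$ has a set $Y$ of table positions, an alphabet $\Sigma'$, and a set $\Omega$ of seeds. For each edge $e$ and seed $\omega$, it has a list $W_{e,\omega}\in Y^{q'}$ and a circuit $\Dec_{e,\omega}$ that either rejects a string in $(\Sigma')^{q'}$ or accepts it with some output. It also has a set $\cC$ of \emph{codewords}. A codeword $c$ is a function from seeds to outputs and stands for a symbol $\sym(c)\in\Sigma$. The decoder has \emph{error $\eta$} if the following hold.
\begin{enumerate}
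\item[(D1)] Distinct codewords agree on at most a $\gamma$ fraction of the seeds.
\item[(D2)] For every test $u$ and table $f:Y\to\Sigma'$, there is a list $\cL$ of at most $L$ tuples $c=(c_1,\dots,c_q)\in\cC^q$, each with $\Phi_u(\sym(c_1),\dots,\sym(c_q))=1$, such that for every edge $e=(u,j)$ and all strings $(A_\omega)_{\omega\in\Omega}$,
\[
\E_\omega\Big[\agr(A_\omega,f|_{W_{e,\omega}})\cdot\mathbf 1\big\{\Dec_{e,\omega}\text{ accepts }A_\omega\text{ with an output outside }\{c_j(\omega):c\in\cL\}\big\}\Big]\le3\eta .
\]
\end{enumerate}
\end{definition}

We use the following standard fact, obtained by powering constant-degree expanders~\cite{HLW}. For $\lambda=\sqrt\gamma$ there is $d=\poly(1/\eta)$ such that, on any number of vertices, one can efficiently construct a $d$-regular undirected multigraph whose random walk matrix has norm at most $\lambda$ on vectors of mean zero. The composition is described in Figure~\ref{fig:comp}.

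\begin{figure}[ht]
\begin{mdframed}
\textbf{Input:} An instance $\cG$ and a decoder of error $\eta$. For each variable $v$, place a $d$-regular expander on the set of edges at $v$.

\medskip
\noindent\textbf{Variables of $\cG'$:} One table $f_u:Y\to\Sigma'$ for each test $u$ of $\cG$.

\medskip
\noindent\textbf{Tests of $\cG'$:} One test for each edge $e$ of $\cG$ and each seed $\omega$.
\begin{enumerate}
\item Let $e_i=(u_i,j_i)$, for $i\in[d]$, be the neighbors of $e$ in its expander.
\item For each $i$, read $f_{u_i}$ at the positions $W_{e_i,\omega}$ and run $\Dec_{e_i,\omega}$.
\item Accept if all $d$ circuits accept with the same output.
\end{enumerate}
\end{mdframed}
\caption{Dinur--Harsha composition}\label{fig:comp}
\end{figure}

The width of $\cG'$ is polynomial in $d$ and the size of the decoding circuits. Each table is read by at most $qd|\Omega|$ tests, and the degree of $\cG'$ is at most $qd|\Omega|q'$. This bound does not involve the degree of $\cG$. The tables satisfy $\cG'$ whenever every $\Dec_{(u,j),\omega}$ accepts with an output that depends only on $v(u,j)$ and $\omega$.

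\begin{lemma}\label{lem:comp}
If $\Val(\cG)\le\gamma$, then $\Val(\cG')\le5\eta$.
\end{lemma}

\begin{proof}
Fix optimal tables $f_u$, and let $\cL_u$ be their lists from (D2). For $e=(u,j)$, put $T(e,\omega)=\{c_j(\omega):c\in\cL_u\}$. For each test $(e,\omega)$ of $\cG'$, fix an accepted string closest to what the test reads, and let $o(e,\omega)$ be the common output on its $d$ blocks. Tests that accept nothing contribute $0$, and for them $o(e,\omega)$ is a dummy value. Applying (D2) to the $i$-th blocks, for each fixed $e$ and $i$, gives
\[
\Val(\cG')\le3\eta+p,\qquad\text{where }p=\Pr_{e,i,\omega}\big(o(e,\omega)\in T(e_i,\omega)\big).
\]
By Jensen's inequality, $p^2\le\E\,|T(e_i,\omega)\cap T(e_{i'},\omega)|$, where $i,i'\in[d]$ are independent.

Condition on $\omega$ and on the variable $v$ of $e$. For an output $g$, let $\mathbf 1_g$ indicate the edges $e'$ at $v$ with $g\in T(e',\omega)$, and let $\mu_g$ be its mean. Let $B$ be the walk matrix of the expander at $v$. Then $g$ lies in both sets with probability $\|B\mathbf 1_g\|^2\le\mu_g^2+\lambda^2\mu_g$. Since $\sum_g\mu_g\le L$, summing over $g$ and averaging gives
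\[
p^2\le\lambda^2L+\E\,|T(e',\omega)\cap T(e'',\omega)|.
\]
Here $e'=(u',j')$ is a uniform edge and $e''=(u'',j'')$ is an independent uniform edge at the same variable. By (D1), the last expectation is at most
\[
L^2\gamma+\E\,\big|\{(c,\tilde c)\in\cL_{u'}\times\cL_{u''}:c_{j'}=\tilde c_{j''}\}\big|.
\]

We claim that the second term is at most $L^2\Val(\cG)$. Let each test $u$ pick a uniform index in $[L]$ and take as its label the symbols of that member of $\cL_u$. Let each variable pick a uniform edge $(u'',j'')$ at it and a uniform index in $[L]$, and take the label $\sym(\tilde c_{j''})$, where $\tilde c$ is that member of $\cL_{u''}$. Missing members give arbitrary labels. Each pair $(c,\tilde c)$ is picked with probability $1/L^2$, and it satisfies $e'$ if $c_{j'}=\tilde c_{j''}$. This proves the claim.

Thus $p^2\le3L^2\gamma=3\eta^2$, and $\Val(\cG')\le5\eta$.
\end{proof}

\subsection{Algebraic Tools}\label{sec:tools}

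All fields have characteristic $2$, and degree means total degree.

\paragraph{Circuits as Equations.} We take circuits to consist of NAND gates, with the output at a gate. Introduce an unknown $w_i\in\F$ for each input and each gate, and write
\begin{equation}\label{eq:circ}
w_i^2+w_i=0\ \text{ (input $i$)},\qquad w_iw_j+w_l+1=0\ \text{ (gate $l$ fed by $i,j$)},\qquad w_o+1=0\ \text{ (output $o$)}.
\end{equation}
The solutions of (\ref{eq:circ}) are exactly the accepting computations of the circuit.

\paragraph{List Decoding.} Given $D$, $r$, and $\eta$, put $D^*=D+r$. Let $\F$ be the smallest field with $|\F|\ge D^*\eta^{-c_0}$, where $c_0$ is an absolute constant fixed in Appendix~\ref{sec:app}. It guarantees $D^*/|\F|\le\gamma/4$. We call $\F$ \emph{the field for $(D,r,\eta)$}. A random affine map $\phi:\F^{m'}\to\F^m$ is \emph{spread} if, for independent uniform $\tau,\tau'\in\F^{m'}$, the pair $(\phi(\tau),\phi(\tau'))$ is within statistical distance $3/|\F|$ of uniform.

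\begin{lemma}\label{lem:list}
For every $f:\F^m\to\F^r$, there is a list $\cP$ of at most $L$ polynomial maps $\F^m\to\F^r$ of degree at most $D^*$ with the following property. If $\phi$ is spread, and $A:\F^{m'}\to\F^r$ is a random polynomial map of degree at most $D$ that may depend on $\phi$, then
\[
\E\big[\agr(A,f\circ\phi)\cdot\mathbf 1\{A\ne P\circ\phi\text{ for all }P\in\cP\}\big]\le2\eta .
\]
\end{lemma}

This is a standard consequence of the low-degree test. We derive it in Appendix~\ref{sec:app}.

\subsection{The Masking Decoder}\label{sec:mask}

We store each label at the origin of a random bivariate polynomial, and we read only lines that miss the origin. The decoder must still verify that the hidden values solve (\ref{eq:circ}). It does so with a certificate: a polynomial vanishes at the origin exactly when it has the form $y_1Q_1+y_2Q_2$.

Let $\cG$ have width at most $s$, and let $t\ge1$ be an integer. After padding with unused unknowns and trivial equations, each test $u$ has $s$ unknowns and $s+1$ equations $p_{u,i}(w)=0$ of degree at most $2$. Put $D=3t$ and $r=s+2(s+1)$, and let $\F$ be the field for $(D,r,\eta)$. Write an element of $\F^r$ as $(w,Q)$, with $w\in\F^s$ and $Q=(Q_{i,1},Q_{i,2})_{i\le s+1}$.

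\begin{itemize}
\item \textbf{Tables} are functions $\F^2\to\F^r$.
\item \textbf{Seeds} are pairs $\omega=(z,z')$ of linearly independent points of $\F^2$. The decoder reads the table along the line $\phi(\tau)=z+\tau(z'-z)$, $\tau\in\F$, which misses the origin.
\item \textbf{Decoding.} $\Dec_{(u,j),\omega}$ accepts $A:\F\to\F^r$ if $A$ has degree at most $D$ and $A(0)=(w,Q)$ satisfies
\begin{equation}\label{eq:mask}
p_{u,i}(w)=z_1Q_{i,1}+z_2Q_{i,2}\qquad\text{for all }i.
\end{equation}
It outputs the $b$ coordinates of $w$ that belong to the $j$-th input symbol.
\item \textbf{Codewords} are polynomial maps $c:\F^2\to\F^b$ of degree at most $D^*$ with $c(0)\in\{0,1\}^b$. We set $c(\omega)=c(z)$ and $\sym(c)=c(0)$.
\end{itemize}

The numbers $|Y|$ and $|\Omega|$ and the size of the decoding circuits are all $\poly(s,t,1/\eta)$.

\begin{lemma}\label{lem:maskerr}
The masking decoder has error $\eta$.
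\end{lemma}

\begin{proof}
The point $z$ is uniform on $\F^2\setminus\{0\}$. So a nonzero polynomial of degree at most $2D^*$ vanishes at $z$ with probability at most $4D^*/|\F|\le\gamma$. This gives (D1).

For $\tau\ne\tau'$, the pair $(\phi(\tau),\phi(\tau'))$ is uniform among linearly independent pairs, and these form all but a $2/|\F|$ fraction of all pairs. Hence $\phi$ is spread. Given a table $f$, take $\cP$ from Lemma~\ref{lem:list}. Call $P\in\cP$ \emph{valid} if $P(z)$ satisfies (\ref{eq:mask}) for every $z\in\F^2$. Setting $z=0$ shows that the $w$-part of $P(0)$ then solves (\ref{eq:circ}). So the input coordinates of a valid $P$ form a tuple of codewords whose symbols are accepted by $\Phi_u$. Let $\cL$ consist of these tuples.

Suppose $A_\omega$ is accepted with an output not produced by $\cL$. Then $A_\omega$ has degree at most $D$, and one of two things happens. The first is that $A_\omega\ne P\circ\phi$ for all $P\in\cP$. By Lemma~\ref{lem:list}, this contributes at most $2\eta$ to (D2). The second is that $A_\omega=P\circ\phi$ for an invalid $P$, so that (\ref{eq:mask}) holds for $P$ at $z$. This has probability at most $L\gamma\le\eta$.
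\end{proof}

\paragraph{Honest Tables.} Let $\pi$ be a satisfying labeling. Make the following choices independently.
\begin{enumerate}
\item For each variable $v$, choose a uniform polynomial map $\hat\pi_v:\F^2\to\F^b$ of degree at most $t$ with $\hat\pi_v(0)=\pi(v)$.
\item For each test $u$, form $w_u:\F^2\to\F^s$. Its input coordinates are the maps $\hat\pi_{v(u,j)}$. Each other coordinate is a uniform polynomial of degree at most $t$ whose value at $0$ is the value of that gate on input $\pi(u)$ (or $0$ for an unused unknown).
\item Each $G=p_{u,i}(w_u)$ has degree at most $2t$ and vanishes at $0$. Choose $(Q_{i,1},Q_{i,2})$ uniformly among the pairs of degree at most $3t$ with $y_1Q_{i,1}+y_2Q_{i,2}=G$.
\end{enumerate}
The table $f_u$ lists the values of $(w_u,Q)$. On the edge $(u,j)$, the decoder accepts and outputs $\hat\pi_{v(u,j)}(z)$. So these tables satisfy the composed instance.

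\begin{lemma}\label{lem:masksim}
For each test $u$, let $\cX_u$ be a set of lines that miss the origin. Call a variable $v$ \emph{exposed} if the sets $\cX_u$ of the tests that contain $v$ together include more than $t$ lines. The restrictions of all the tables $f_u$ to their lines $\cX_u$ can be sampled jointly and exactly, in polynomial time, given only the labels of the exposed variables.
\end{lemma}

\begin{proof}
A line that misses the origin has an equation $\ell(y)=1$ with $\ell$ linear. For a set $\cX$ of at most $t$ such lines, let $h_\cX=\prod_\ell(1-\ell)$. This polynomial has degree at most $t$, equals $1$ at the origin, and vanishes on the lines. Adding a constant multiple of $h_\cX$ changes the value of a polynomial at the origin and preserves its values on $\cX$. Hence:
\begin{quote}
$(*)$ For a uniform polynomial of degree at most $t$ with a prescribed value at $0$, the distribution of its restriction to $\cX$ does not depend on that value.
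\end{quote}

The sampler chooses $\hat\pi_v$ honestly if $v$ is exposed, and with value $0$ at the origin otherwise. In the first case the whole map has the right distribution. In the second case, by $(*)$, so does its restriction to all the lines of the tests that contain $v$. Given all the maps $\hat\pi_v$, the tables are independent, so we treat each test $u$ separately.

If $|\cX_u|>t$, then all variables of $u$ are exposed, and the sampler builds $f_u$ honestly.

Otherwise, by $(*)$, it samples the remaining coordinates of $w_u$ on $\cX_u$ using the value $0$ at the origin. It now knows each $G=p_{u,i}(w_u)$ on $\cX_u$, and it remains to sample the certificate. Let $h=h_{\cX_u}$. Write $1-h=y_1k_1+y_2k_2$ with $\deg k_l<t$. In the honest table we can also write $G=y_1G_1+y_2G_2$ with $\deg G_l<2t$. The polynomials
\[
Q^0_l=k_lG+hG_l\qquad(l=1,2)
\]
have degree at most $3t$ and satisfy $y_1Q^0_1+y_2Q_2^0=(1-h)G+hG=G$. The honest certificate is therefore distributed as $Q^0+K$, where $K$ is an independent uniform pair of degree at most $3t$ with $y_1K_1+y_2K_2=0$. On $\cX_u$ we have $h=0$, so there the certificate equals $(k_lG+K_l)_{l=1,2}$. The sampler can compute this from the values of $G$ on $\cX_u$.

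All random choices are uniform over affine spaces in characteristic $2$, so they can be made exactly.
\end{proof}

\subsection{The Shrinking Decoder}\label{sec:shrink}

This is a version of the Reed--Muller decoder of~\cite{DH}, with the vanishing certificates of~\cite{BS}. Let $\cG$ have width at most $s$, and let $h,m$ be positive integers with $h^m>s$. Put $D=10mh$ and $r=6m+1$, and let $\F$ be the field for $(D,r,\eta)$. Fix $H\subseteq\F$ of size $h$ and an injection $i\mapsto\langle i\rangle$ from $\{0,\dots,s\}$ to $H^m$. Let $Z(y)=\prod_{a\in H}(y-a)$.

Name the unknowns of a test $u$ by points of $H^{2m}$. Bit $i$ of the $j$-th input symbol is $(\langle j\rangle,\langle i\rangle)$, and gate $i$ is $(\langle0\rangle,\langle i\rangle)$. Each equation in (\ref{eq:circ}) has the form
\[
\alpha\,w(x)w(x')+\beta\,w(x'')+\chi=0
\]
for its own triple $\xi=(x,x',x'')\in H^{6m}$. The triples are $(i,i,i)$, $(i,j,l)$, and $(o,o,o)$ in the notation of (\ref{eq:circ}). Give all other triples zero coefficients, and extend $\alpha,\beta,\chi$ to polynomials on $\F^{6m}$ of degree less than $h$ in each variable. A polynomial $w$ on $\F^{2m}$ solves (\ref{eq:circ}) if there are polynomials $Q_l$ with
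\begin{equation}\label{eq:shrink}
\alpha(\xi)\,w(x)w(x')+\beta(\xi)\,w(x'')+\chi(\xi)=\sum_{l=1}^{6m}Z(\xi_l)\,Q_l(\xi)\qquad\text{for all }\xi=(x,x',x'')\in\F^{6m}.
\end{equation}
Conversely, if $w$ solves (\ref{eq:circ}), then dividing the left side by $Z(\xi_1),Z(\xi_2),\dots$ in turn gives such $Q_l$. Their degrees are at most that of the left side.

\begin{itemize}
\item \textbf{Tables} are functions $\F^{6m}\to\F^r$, with coordinates numbered $0,\dots,6m$.
\item \textbf{Seeds} are tuples $\omega=(\xi,\zeta,\rho,\rho')$ with $\xi=(x,x',x''),\rho,\rho'\in\F^{6m}$ and $\zeta\in\F^m$. On the edge $(u,j)$, the decoder reads the table along the linear map $\phi:\F^7\to\F^{6m}$ that sends the unit vectors $\mathbf e_1,\dots,\mathbf e_7$ to
\[
(x,0,0),\quad(x',0,0),\quad(x'',0,0),\quad\xi,\quad((\langle j\rangle,\zeta),0,0),\quad\rho,\quad\rho'.
\]
\item \textbf{Decoding.} The decoder accepts $A:\F^7\to\F^r$ if $A$ has degree at most $D$ and
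\[
\alpha(\xi)A_0(\mathbf e_1)A_0(\mathbf e_2)+\beta(\xi)A_0(\mathbf e_3)+\chi(\xi)=\sum_{l=1}^{6m}Z(\xi_l)A_l(\mathbf e_4).
\]
It outputs $A_0(\mathbf e_5)$.
\item \textbf{Codewords} are polynomials $c:\F^m\to\F$ of degree at most $D^*$ with $c(\langle i\rangle)\in\{0,1\}$ for $i\in[b]$. We set $c(\omega)=c(\zeta)$ and $\sym(c)=(c(\langle i\rangle))_{i\in[b]}$.
\end{itemize}

The values $\alpha(\xi),\beta(\xi),\chi(\xi),Z(\xi_l)$ are hard-wired into the decoding circuit. Its size is thus $|\F|^{O(1)}=(mh/\eta)^{O(1)}$, with an exponent that depends neither on $m$ nor on $s$. The numbers $|Y|$ and $|\Omega|$ are $|\F|^{O(m)}$.

\begin{lemma}\label{lem:shrinkerr}
The shrinking decoder has error $\eta$.
\end{lemma}

\begin{proof}
Property (D1) is the Schwartz--Zippel lemma. The last two coordinates of uniform $\tau,\tau'\in\F^7$ form an invertible $2\times2$ matrix with probability at least $1-2/|\F|$. In that case $\rho$ and $\rho'$ make $(\phi(\tau),\phi(\tau'))$ uniform. So $\phi$ is spread for every $j$.

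Given a table $f$, take $\cP$ from Lemma~\ref{lem:list}. Call $P\in\cP$ \emph{valid} if (\ref{eq:shrink}) holds with $w(x)=P_0(x,0,0)$ and $Q_l=P_l$. A valid $P$ gives codewords $c_j=w(\langle j\rangle,\cdot)$ whose symbols are accepted by $\Phi_u$, and the output on $P\circ\phi$ is $c_j(\zeta)$. Let $\cL$ consist of these tuples. Both sides of (\ref{eq:shrink}) have degree at most $3D^*$. So for an invalid $P$, the string $P\circ\phi$ is accepted with probability at most $3D^*/|\F|\le\gamma$. As in Lemma~\ref{lem:maskerr}, the expectation in (D2) is at most $2\eta+L\gamma\le3\eta$.
\end{proof}

\paragraph{Honest Tables.} Given an accepted label $\pi(u)$, write the computation of $\Phi_u$ on $H^{2m}$, with zeros at unused points. Extend it to a polynomial $w$ of degree less than $h$ in each variable. Obtain the $Q_l$ by division, and set $f_u(\xi)=(w(x),Q_1(\xi),\dots,Q_{6m}(\xi))$. This map has degree at most $10mh=D$. The polynomial $w(\langle j\rangle,\cdot)$ is the extension of the zero-padded symbol $\pi(v(u,j))$, so the output depends only on that variable and the seed. These tables therefore satisfy the composed instance. Note that $f_u$ is a deterministic function of $\pi(u)$.

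\subsection{Proof of Lemma~\ref{lem:round}}\label{sec:round}

\textbf{Construction.} Put $\eta_2=1/(5\kappa)$ and $\eta_1=\gamma(\eta_2)/5$. Let $d_1,d_2=\kappa^{O(1)}$ be the expander degrees for these two errors. Let $s=\kappa^{17c_1}$, which bounds the width of $\cG$, and set
\[
t=\kappa^{17}d_1d_2^2\,s .
\]
Compose $\cG$ with the masking decoder of error $\eta_1$ to get $\cG'$, and let $s'$ be its width. Compose $\cG'$ with the shrinking decoder of error $\eta_2$, with $h=\kappa$ and a constant $m$, to get $\cG''$. The map $\Enc$ builds the honest tables for the two decoders in turn. This gives item~2.

\textbf{Constants.} We fix the constants in the following order.
\begin{itemize}
\item As long as $m\le\kappa$, the width of $\cG''$ is $\kappa^{O(1)}$, with an exponent that depends neither on $m$ nor on $s'$. Let $c_1\ge2$ be such an exponent.
\item Now $s$, $t$, and $s'$ are $\kappa^{O(1)}$. Fix $m$ so that $\kappa^m>s'$, and require $\kappa_*\ge m$.
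\item All parameters of both decoders are now $\kappa^{O(1)}$. So the degree of $\cG''$ is $\kappa^{O(1)}$, whatever the degree of $\cG$. This fixes $c_2$.
\end{itemize}
The bounds on the number of vertices and on the running time follow. We fix $c_3$ below.

\textbf{Soundness.} We have $\gamma(\eta_1)=\Theta(\kappa^{-16})$, which is at least $\kappa^{-17}$ once $\kappa_*$ is large enough. Applying Lemma~\ref{lem:comp} twice gives $\Val(\cG')\le5\eta_1=\gamma(\eta_2)$ and then $\Val(\cG'')\le5\eta_2=1/\kappa$.

\textbf{Simulation.} The honest label of a vertex of $\cG''$ is determined by the labels of at most $d_2$ tests of $\cG'$, which we call its \emph{sources}. Indeed, a variable of $\cG''$ lies in the table of one test of $\cG'$, and a test of $\cG''$ reads $d_2$ such tables. Each source reads at most $d_1$ masking tables, all along the same line.

Given $S$, let $\cX_u$ be the set of lines along which the sources of the vertices in $S$ read the masking table $f_u$. Let $\ex(S)$ be the set of variables exposed in the sense of Lemma~\ref{lem:masksim}. That lemma samples the labels of all these sources, and they determine the labels on $S$. This gives item~3.

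\textbf{Sparsity.} Say that a vertex of $\cG''$ \emph{touches} a variable $v$ of $\cG$ if one of its sources reads the table of a test that contains $v$. A vertex touches at most $d_1d_2s$ variables, and it contributes at most $d_2$ lines in all. The number of vertices that touch a given $v$ is at most
\[
\kappa^{17c_2}\cdot sd_1|\Omega_1|\cdot\big(|Y_2|+s'd_2|\Omega_2|\big),
\]
where the subscripts refer to the two decoders. The three factors bound the number of tests containing $v$, the number of tests of $\cG'$ reading one table, and the number of vertices of $\cG''$ with a given source. Fix $c_3$ so that the product is at most $\kappa^{c_3}$.

Let $T$ be a nonempty set of variables of $\cG$, and suppose $T\subseteq\ex(S)$. Each $v\in T$ is touched by more than $t/d_2$ vertices of $S$. So $S$ contains at least
\[
g=\frac{|T|\,t}{d_1d_2^2s}=\kappa^{17}|T|
\]
of the at most $\kappa^{c_3}|T|$ vertices that touch $T$. If $S$ is $\kappa^{-c_3}$-sparse, a union bound gives
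\[
\Pr(T\subseteq\ex(S))\le\binom{\kappa^{c_3}|T|}{g}\kappa^{-c_3g}\le\Big(\frac{e|T|}{g}\Big)^g\le2^{-\kappa^{17}|T|}.
\]
This is item~4. \qed

\section{Hardness of Max \texorpdfstring{$k$}{k}-Lin with Advice}

We first show that local reductions preserve the simulator, and then apply this to H\aa stad's reduction.

\subsection{Simulating the Advice}

\begin{definition}
A maximization problem is \emph{$(\cy,\cn)$-hard with advice $\eps$} if there are a polynomial-time reduction from 3-CNF formulas $\psi$ to instances $\cI$ and a polynomial-time sampler such that:
\begin{itemize}
\item If $\psi$ is unsatisfiable, then $\OPT(\cI)\le\cn$.
\item If $\psi$ is satisfiable, then $\OPT(\cI)\ge\cy$. Moreover, for some random optimal solution $x^*$ of $\cI$, the output of the sampler on $\psi$ is within statistical distance $O(2^{-n})$ of subset advice about $x^*$ with parameter $\eps$.
\end{itemize}
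\end{definition}

\begin{lemma}\label{lem:rp}
Suppose a problem is $(\cy,\cn)$-hard with advice $\eps$, and $\NP\ne\RP$. Then no polynomial-time algorithm with this advice finds a solution of value above $\cn$, with probability bounded away from zero, on all instances with $\OPT\ge\cy$. In particular, none has a constant expected approximation ratio above $\cn/\cy$.
\end{lemma}

\begin{proof}
Run the algorithm on $\cI$ with the sampled advice, and accept if its solution has value above $\cn$. An unsatisfiable formula is never accepted. The guarantee of the algorithm holds for every ground truth, and hence for the random $x^*$. So a satisfiable formula is accepted with probability $\Omega(1)-O(2^{-n})$, and 3-SAT is in $\RP$. An algorithm with expected ratio $\cn/\cy+\theta$ exceeds $\cn$ with probability at least $\theta$.
\end{proof}

Corollary~\ref{cor:lc} follows from this lemma and Theorem~\ref{thm:main} with $\kappa=\lfloor\eps^{-1/C}\rfloor$.

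\begin{lemma}\label{lem:local}
Fix $\kappa$, and consider a polynomial-time reduction from the instances $\cG$ of Theorem~\ref{thm:main} to instances $\cI$ of a CSP. Suppose that:
\begin{itemize}
\item $\Val(\cG)\le1/\kappa$ implies $\OPT(\cI)\le\cn$.
\item Every satisfying labeling $\pi$ gives an \emph{optimal} solution $x^\pi$ of $\cI$, of value at least $\cy$.
\item Each coordinate of $x^\pi$ is either a known constant or a known, efficiently computable function of the label of one vertex of $\cG$, its \emph{owner}. Each vertex owns at most $B$ coordinates.
\end{itemize}
Then the CSP is $(\cy,\cn)$-hard with advice $\eps$ for every $\eps\le\kappa^{-C}/B$.
\end{lemma}

\begin{proof}
Choose the revealed variables of $\cI$, and let $S$ be the set of their owners. Vertices enter $S$ independently, each with probability at most $B\eps$, so $S$ is $\kappa^{-C}$-sparse. Run $\Sim$ on $S$ and compute the revealed values from its output.
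\end{proof}

\subsection{Proof of Theorem~\ref{thm:lin}}\label{sec:lin}

We use H\aa stad's test~\cite{Has}. We include its analysis because Lemma~\ref{lem:local} needs the honest solution to be exactly optimal. Assume that $\delta<1/4$ is rational, and let $\kappa=\lceil\delta^{-3}\rceil$. Let $\Lambda_u$ be the set of strings accepted by $\Phi_u$. We may assume it is nonempty, since otherwise $\psi$ is unsatisfiable.

\textbf{Reduction.} For each variable $v$, introduce a table $f_v:\{\pm1\}^\Sigma\to\{\pm1\}$. For each test $u$, introduce two tables $g_u,g'_u:\{\pm1\}^{\Lambda_u}\to\{\pm1\}$. All tables are odd functions, with one Boolean variable for each antipodal pair of points. The equations of $\cI$, with their weights, are generated as follows.
\begin{enumerate}
\item Choose a uniform edge $(u,j)$, and let $v=v(u,j)$.
\item Choose uniform $x\in\{\pm1\}^\Sigma$ and $y\in\{\pm1\}^{\Lambda_u}$. For each $a\in\Lambda_u$, set $y'_a=y_ax_{a_j}$ and then negate it independently with probability $\delta$.
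\item Output the equation $f_v(x)\,g_u(y)\,g'_u(y')=1$.
\end{enumerate}

For $\beta\subseteq\Lambda_u$, let $\beta^{(j)}$ be the set of symbols that occur an odd number of times as the $j$-th symbol of a member of $\beta$. Fourier expansion shows that an assignment has value $(1+\Gamma)/2$, where
\[
\Gamma=\E_{(u,j)}\sum_{\beta}\hat f_v(\beta^{(j)})\,\hat g_u(\beta)\,\hat g'_u(\beta)\,(1-2\delta)^{|\beta|}.
\]
The tables are odd, so only sets $\beta$ of odd size contribute. For these, $\beta^{(j)}$ is nonempty.

\textbf{Completeness.} By Cauchy--Schwarz and Parseval, $\Gamma\le1-2\delta$ for every assignment. Given a satisfying $\pi$, the tables $f_v(x)=x_{\pi(v)}$ and $g_u(y)=g'_u(y)=y_{\pi(u)}$ attain this bound. They form an optimal solution, of value $1-\delta$. Each table is owned by its vertex, and $B=2^{2^{\kappa^C}}$ suffices.

\textbf{Soundness.} By Cauchy--Schwarz and the inequality $(1-2\delta)^{2|\beta|}\le1/(4\delta|\beta|)$,
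\[
\Gamma^2\le\frac1{4\delta}\,\E_{(u,j)}\sum_\beta\frac{\hat f_v(\beta^{(j)})^2\,\hat g_u(\beta)^2}{|\beta|}\le\frac{\Val(\cG)}{4\delta}.
\]
For the second inequality, let $v$ pick a set $\alpha$ with probability $\hat f_v(\alpha)^2$, and let $u$ pick $\beta$ with probability $\hat g_u(\beta)^2$. Each takes a uniform member of its set as its label. If $\alpha=\beta^{(j)}$, the edge is satisfied with probability at least $1/|\beta|$. So $\Val(\cG)\le1/\kappa$ implies $\OPT(\cI)\le1/2+\delta/4$.

By Lemma~\ref{lem:local}, Max 3-Lin is $(1-\delta,\,1/2+\delta/4)$-hard with advice $\eps$ for all $\eps\le\kappa^{-C}/B=2^{-2^{\poly(1/\delta)}}$.

\textbf{Larger $k$.} As in~\cite{GMM}, multiply every equation by the same $k-3$ new variables. To raise the degree, make $T$ copies of the resulting system, which differ only in using their own copy of the first new variable. The value of an assignment is then an average of the values in $\cI$ of its old part and of the negation of its old part. So the optimum is unchanged, and the honest solution stays optimal when all new variables are set to $1$. Letting $T$ range from $1$ to the number of variables of $\cI$ gives, up to constant factors, every average degree from constant to linear.

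\textbf{Max 3-SAT.} Replace each equation by the four clauses that exclude its violating assignments. The variables are the same, and an assignment of value $\nu$ now has value $3/4+\nu/4$.

Lemmas~\ref{lem:local} and~\ref{lem:rp} complete the proof in all cases. \qed

\section{Hardness of Max Cut with Advice}

We now prove the two parts of Theorem~\ref{thm:cut}.

\subsection{Weak Advice}\label{sec:weak}

We use the gadgets of Trevisan, Sorkin, Sudan, and Williamson~\cite{TSSW}, in a form that is easy to check. Start from the instance $\cI$ of Section~\ref{sec:lin}. Add a disjoint copy with all right-hand sides negated, whose honest solution is the negated one, and halve the weights. The optimum is unchanged, and each right-hand side now carries half of the weight.

Add one reference vertex $x_0$. Negating a whole cut does not change its weight, so we may fix $x_0=1$. Consider an equation $x_1x_2x_3=c$, and write $x=(x_0,x_1,x_2,x_3)$. Take the four vectors $\sigma\in\{\pm1\}^4$ with product $-c$, one from each antipodal pair. They are orthogonal, so $\sum_\sigma|\langle\sigma,x\rangle|$ is $8$ if the equation holds and $4$ otherwise. For each $\sigma$ attach the following graph. Edges have weight $1$ unless stated otherwise.
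\begin{itemize}
\item If $\sigma$ has no minus sign, join one new vertex to all four $x_i$. Given $x$, the best cut has weight $2+|\langle\sigma,x\rangle|/2$.
\item If $\sigma$ has one minus sign, join a new vertex to the three plus positions, and connect it to the minus position by a path of length two. The best cut has weight $3+|\langle\sigma,x\rangle|/2$.
\item If $\sigma$ has two minus signs, join one new vertex to the plus positions and another to the minus positions, and connect them by an edge of weight $2$. The best cut has weight $4+|\langle\sigma,x\rangle|/2$.
\end{itemize}
For $c=1$, the gadget has weight $20$, and its best cut has weight $16$ if the equation holds and $14$ otherwise. For $c=-1$, these numbers are $22$, $18$, and $16$.

Scale each gadget by the weight of its equation. The resulting graph $G$ has total weight $21$, and an assignment of value $\nu$ extends to a best cut of weight exactly $15+2\nu$. So the honest solution extends to a maximum cut. The best sides for the new vertices of an equation are determined by the label of the test $u$ that generated it, and we make $u$ their owner. By Lemma~\ref{lem:local}, Max Cut is $(17-2\delta,\,16+2\delta)$-hard with advice $\eps$ for all small enough $\eps$. Since $\delta$ is arbitrary, Lemma~\ref{lem:rp} gives the first part of the theorem.

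\subsection{Advice of Any Strength}

Take the graph $G$ above with $\delta=1/8$. It is hard with advice $\eps_0$ for an absolute constant $\eps_0\in(0,1)$, and $\cy-\cn=1/2$. Let $M$ be the least odd integer with $M\ge C'/(1-\eps)$, where $C'$ is a large absolute constant.

\textbf{Reduction.} Replace each vertex $v$ by a cloud of $M$ vertices. For each edge $uv$ of weight $w_{uv}$, add a clique with edge weights $w_{uv}$ on the union of the two clouds. Call the new graph $G'$. Given a cut of $G'$, let $X_v$ be the sum of the signs in the cloud of $v$, which is an odd integer. The weight of the cut is
\[
\sum_{uv}w_{uv}\Big(M^2-\frac{(X_u+X_v)^2}4\Big).
\]
The term $(X_u+X_v)^2/4$ is at least $1$ if $X_u$ and $X_v$ have the same sign, and at least $0$ otherwise. Both bounds are tight when $|X_u|=|X_v|=1$. Hence
\[
\OPT(G')=21(M^2-1)+\OPT(G).
\]
Given a maximum cut $x^*$ of $G$, sign each cloud independently and uniformly subject to $X_v=x^*_v$. This is a maximum cut of $G'$, and we take it as the ground truth.

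\textbf{Simulation.} Let $P_+$ and $P_-$ be the distributions of the advice on a cloud with sum $+1$ and $-1$. We claim that their statistical distance is at most $\eps_0$.

Condition on the set of hidden vertices in the cloud, and suppose it has size $h\ge1$. Consider a revealed pattern that leaves $i$ plus signs among the hidden vertices when the sum is $-1$. Its likelihood ratio is $P_+/P_-=\binom h{i+1}/\binom hi=(h-i)/(i+1)$. Under $P_-$, the number $i$ is hypergeometric, with mean $h(M-1)/(2M)$ and variance at most $h/4$. So the conditional distance is
\[
\E\,\frac{\max(2i+1-h,\,0)}{i+1}\le\frac2h\,\E\,|2i+1-h|\le\frac2h\big(\sqrt h+1\big)\le\frac4{\sqrt h}.
\]
The number $h$ is binomial with mean at least $C'$. By Chebyshev's inequality, the distance is at most $4/C'+4\sqrt{2/C'}$, which is at most $\eps_0$ for large $C'$.

We can therefore write $P_\pm=(1-\eps_0)P_0+\eps_0P'_\pm$ for some distributions $P_0,P'_+,P'_-$, as in the reduction from noisy leakage to probing of~\cite{DDF}. Sample advice with parameter $\eps_0$ about $x^*$. For each revealed $v$, draw the advice on its cloud from $P'_{x_v^*}$. For every other $v$, draw it from $P_0$. The result is advice with parameter $\eps$ about the ground truth of $G'$.

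So Max Cut is hard with advice $\eps$, with $\cn/\cy\le1-1/(42M^2)=1-\Omega((1-\eps)^2)$. Lemma~\ref{lem:rp} gives the lower bound.

\textbf{Algorithm.} Keep the revealed vertices on their sides. Put each hidden vertex on the side that cuts more weight to revealed vertices. On the edges with a revealed endpoint, this cuts at least as much as the ground truth does. Each edge has a revealed endpoint with probability $1-(1-\eps)^2$, which gives the stated ratio. \qed

\appendix
\section{List Decoding Lemma}\label{sec:app}

We derive Lemma~\ref{lem:list} from the following theorem of Harsha, Kumar, Saptharishi, and Sudan, which strengthens the low-degree tests of~\cite{RS,AS}.

\begin{theorem}[\cite{HKSS}]\label{thm:ldt}
There is an absolute constant $\tau_0>0$ such that the following holds for every finite field $\F$, all $m$ and $D$, and all $\theta>\theta_0>(D/|\F|)^{\tau_0}$. Let $g:\F^m\to\F$, and assign to each line a univariate polynomial of degree at most $D$. If $g$ agrees with the assigned polynomial at a random point of a random line with probability at least $\theta$, then $g$ agrees with some polynomial of degree at most $D$ on at least a $\theta-\theta_0$ fraction of $\F^m$.
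\end{theorem}

Fix $c_0$ so that $\eta^{c_0}\le\gamma(\eta)/4$ and $\eta^{c_0\tau_0}<\eta/4$ for all $\eta\le1/2$. For $f:\F^m\to\F^r$, define
\[
\loc_D(f)=\E_{y,y'\in\F^m}\ \max_{\deg A\le D}\ \Pr_{\theta\in\F}\big(A(\theta)=f(y+\theta(y'-y))\big),
\]
where $A$ ranges over polynomial maps $\F\to\F^r$.

\textbf{Step 1.} \emph{If $\loc_D(f)\ge\eta$, then $f$ has agreement at least $\eta/4$ with a polynomial map of degree at most $D^*$.}

Let $g(y,\zeta)=\sum_{i=1}^rf_i(y)\zeta^{i-1}$. Combining the coordinates of the best $A$ in the same way shows that $\loc_{D^*}(g)\ge\eta$. Degenerate lines have probability at most $1/|\F|\le\eta/4$. By Theorem~\ref{thm:ldt} with $\theta=3\eta/4$ and $\theta_0=\eta/4$, the function $g$ has agreement at least $\eta/2$ with a polynomial $G$ of degree at most $D^*$. For each $y$, the polynomials $G(y,\cdot)$ and $g(y,\cdot)$ are either identical or agree on at most a $\gamma$ fraction of $\F$. So they are identical for at least an $\eta/2-\gamma\ge\eta/4$ fraction of the points $y$. The coefficients of $1,\zeta,\dots,\zeta^{r-1}$ in $G$ form the required map.

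\textbf{Step 2.} Let $\cP$ be the set of polynomial maps of degree at most $D^*$ whose agreement with $f$ is at least $\eta/8$. Two such maps agree on at most a $\gamma$ fraction of the points. If there were $L$ of them, their sets of agreement with $f$ would cover a fraction of at least $L\eta/8-\binom L2\gamma>1$. So $|\cP|<L$.

Call $y$ \emph{explained} if $f(y)=P(y)$ for some $P\in\cP$. Let $\tilde f(y)=(y_1^{D^*+1},0,\dots,0)$ at explained points, and $\tilde f(y)=f(y)$ elsewhere. Consider any polynomial map of degree at most $D^*$. The explained points contribute at most $\gamma$ to its agreement with $\tilde f$. The other points contribute nothing if the map is in $\cP$, and less than $\eta/8$ otherwise. The total is below $\eta/4$, so $\loc_D(\tilde f)<\eta$ by Step~1.

\textbf{Step 3.} Let $\tau\in\F^{m'}$ be uniform. Suppose that $A(\tau)=f(\phi(\tau))$ and that $A\ne P\circ\phi$ for all $P\in\cP$.

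If $\phi(\tau)$ is explained, then $A$ agrees at $\tau$ with one of the maps $P\circ\phi$, all of which differ from $A$. This has probability at most $L\gamma$.

Otherwise, $A(\tau)=\tilde f(\phi(\tau))$. To bound the probability of this, take an independent uniform $\tau'$ and a uniform $\theta\in\F$, and replace $\tau$ by the uniform point $\tau+\theta(\tau'-\tau)$. As a function of $\theta$, the value of $A$ at this point is a polynomial map of degree at most $D$. The image of the point under $\phi$ runs along the line through $\phi(\tau)$ and $\phi(\tau')$. Since $\phi$ is spread, the probability is at most $\loc_D(\tilde f)+3/|\F|$.

The total is at most $L\gamma+\eta+3/|\F|\le2\eta$. \qed

\end{document}
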